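\documentclass[11pt]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}

\begin{document}
\title{Marked Trees and the Stack-Sorting Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_t(n)$ be the number of $t$-stack sortable permutations of length $n$. We give a short, self-contained proof that $W_3(n)<(25/2)^n$ and $W_4(n)<(65/3)^n$ for all $n\geq 1$. This implies, and slightly improves, Defant's bounds of $12.53296$ and $21.97225$ for the growth rates of these sequences. Both inequalities come from one induction on binary trees, and all of the arithmetic can be done by hand.
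\end{abstract}

\maketitle

\section{Introduction}

A \emph{permutation} is a finite word of distinct positive integers, and $S_n$ is the set of permutations of $[n]=\{1,\ldots,n\}$. An index $i\in[n-1]$ is an \emph{ascent} of $\pi=\pi_1\cdots\pi_n$ if $\pi_i<\pi_{i+1}$, and a \emph{descent} otherwise. We write $\asc(\pi)$ and $\des(\pi)$ for the numbers of ascents and descents.

West's \emph{stack-sorting map} $s$ \cite{West} pushes the entries of a permutation onto a stack from left to right. Just before an entry is pushed, all smaller entries in the stack are popped to the output. After the last push, the remaining entries are popped. For instance, $s(24153)=21435$. The largest entry enters an empty stack and stays until the end, which gives the following familiar recursion.

\begin{fact}\label{FactRec}
If $\pi=LmR$, where $m$ is the largest entry of $\pi$, then $s(\pi)=s(L)s(R)m$.
\end{fact}

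\begin{definition}
Let $\mathcal W_t(n)=\{\pi\in S_n\colon s^t(\pi)=12\cdots n\}$ and $W_t(n)=|\mathcal W_t(n)|$. The elements of $\mathcal W_t(n)$ are \emph{$t$-stack sortable}. The \emph{fertility} of a permutation $\sigma$ is $F(\sigma)=|s^{-1}(\sigma)|$.
\end{definition}

Formulas for $W_1(n)$ and $W_2(n)$ were proved by Knuth \cite{Knuth} and Zeilberger \cite{Zeilberger}, but no closed formula is known for any fixed $t\geq3$. Since $s$ respects direct sums, $W_t(m+n)\geq W_t(m)W_t(n)$, so $\sqrt[n]{W_t(n)}$ has a limit. Defant \cite{Preimages} proved that
\begin{equation}\label{EqDefant}
\lim_{n\to\infty}\sqrt[n]{W_3(n)}\leq 12.53296\qquad\text{and}\qquad\lim_{n\to\infty}\sqrt[n]{W_4(n)}\leq 21.97225.
\end{equation}
His proof starts from an exact formula for fertilities in terms of valid hook configurations \cite{Postorder}. It then uses the enumeration of $2$-stack sortable permutations by descents, estimates for factorials, and an optimization that is computer-assisted when $t=4$.

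B\'ona \cite{BonaWords} found a simpler proof for $t=3$ in which stack words replace hook configurations. That proof still depends on the refined enumeration of $2$-stack sortable permutations, itself a difficult theorem, and it ends with the same optimization. We know of no other proof for $t=4$ and no improvement of either constant. A recurrence \cite{Counting} and a functional equation with two catalytic variables \cite{DEG} are now available for $W_3(n)$, and the resulting data suggest a growth rate near $9.6996$.

As in those works, we count $3$-stack sortable permutations as preimages of $2$-stack sortable ones. However, we never enumerate the latter. We draw the decreasing binary tree of $s(\pi)$, replace each label by a record of the children that this entry has in the tree of $\pi$, and count the resulting trees with weights. A single quadratic inequality then does the work. It was suggested by the exact equation in \cite{DEG}, but no result of that paper is needed.

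Section 2 compares the trees of $\pi$ and $s(\pi)$, and Section 3 carries out the weighted count. In Section 4, two substitutions yield
\[W_3(n)\leq\frac{3}{10}\left(\frac{25}{2}\right)^n\qquad\text{and}\qquad W_4(n)\leq\frac16\left(\frac{65}{3}\right)^n.\]
These imply \eqref{EqDefant} because $25/2=12.5$ and $65/3<21.67$. Section 5, which is not needed for these results, shows that our encoding also gives the recursive bounds of \cite{Preimages}.

\section{Trees and Types}

In a \emph{binary tree}, each node may have a left child and may have a right child. The \emph{decreasing binary tree} $T(\pi)$ is empty if $\pi$ is empty. If $\pi=LmR$ with $m$ largest, then $T(\pi)$ has root $m$, left subtree $T(L)$, and right subtree $T(R)$. Erasing the labels of $T(\pi)$ leaves the \emph{shape} of $\pi$. We need two standard properties of these trees (see \cite{BonaBook,Bousquet}), both immediate by induction.

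First, the left subtree of a node $v$ consists of the longest block of entries smaller than $v$ that immediately precedes $v$ in $\pi$, and symmetrically for the right subtree. In particular, exactly $\asc(\pi)$ nodes have a left child, and exactly $\des(\pi)$ nodes have a right child. Second, by Fact \ref{FactRec}, reading $T(\pi)$ in \emph{postorder} (left subtree, right subtree, root) produces $s(\pi)$.

\begin{definition}
A \emph{type} is one of the four subsets of $\{\ell,r\}$. The \emph{type of an entry $v$ in $\pi$} contains $\ell$ if and only if $v$ has a left child in $T(\pi)$, and it contains $r$ if and only if $v$ has a right child in $T(\pi)$.
\end{definition}

Part (a) of the next lemma is the classical postfix (\L ukasiewicz) encoding of a tree. Part (b) is our main observation.

\begin{lemma}\label{LemTypes}
Let $\pi\in S_n$.
\begin{enumerate}[(a)]
\item The permutation $\pi$ is determined by $s(\pi)$ together with the type of each entry in $\pi$.
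\item If $v$ has $c$ children in $T(\pi)$, then the left subtree of $v$ in $T(s(\pi))$ contains at least $c$ entries that are leaves of $T(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Read $s(\pi)$ from left to right while keeping a list of trees. On reaching an entry $v$ whose type has $c$ elements, remove the last $c$ trees from the list, attach them in order below $v$ on the sides named by the type, and append the new tree to the list. Since $s(\pi)$ is the postorder reading of $T(\pi)$, this rebuilds $T(\pi)$, and hence $\pi$.

(b) The proper descendants of $v$ in $T(\pi)$ are smaller than $v$, and they form a block immediately preceding $v$ in $s(\pi)$. They therefore lie in the left subtree of $v$ in $T(s(\pi))$. Each of the $c$ nonempty subtrees of $v$ in $T(\pi)$ supplies a leaf.
\end{proof}

\begin{example}
In $\pi=24153$, the entries $1,2,3$ have type $\emptyset$, while $4$ and $5$ have type $\{\ell,r\}$. In the tree of $s(\pi)=21435$, the left subtree of $4$ consists of $2$ and $1$, both of which are leaves of $T(\pi)$.
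\end{example}

\begin{corollary}\label{CorFert}
If $\sigma\in S_n$, then $F(\sigma)\leq 3^{1-n}\,16^{\asc(\sigma)}$.
\end{corollary}

\begin{proof}
Consider all assignments of types to the entries of $\sigma$ in which every entry with no left child in $T(\sigma)$ receives $\emptyset$. Give a type with $c$ elements the weight $3^c$, and give an assignment the product of the weights of its types. The total weight is $(1+3+3+9)^{\asc(\sigma)}$. By Lemma \ref{LemTypes}, the preimages of $\sigma$ give distinct assignments of this kind. Each of these has weight $3^{n-1}$, because a tree with $n$ nodes has $n-1$ edges.
\end{proof}

We next bound the information lost by erasing labels. The proof uses Knuth's encoding of a $1$-stack sortable permutation by its pushes and pops \cite{Knuth}, followed by a balls-in-boxes count similar to the one in \cite{BonaWords}.

\begin{lemma}\label{LemShape}
Let $T$ be an unlabeled binary tree with $n\geq1$ nodes, exactly $k$ of which have two children. At most $(5/4)^n\,5^k$ permutations in $\mathcal W_2(n)$ have shape $T$.
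\end{lemma}

\begin{proof}
The tree $T$ has $k+1$ leaves, one of which comes first in postorder. Hence, the set $D$ of indices $i\in[n-1]$ such that the $(i+1)^{\text{st}}$ node in postorder is a leaf has $k$ elements.

A permutation $\sigma\in\mathcal W_2(n)$ of shape $T$ is determined by $\tau=s(\sigma)$, since $\tau$ lists the labels of $T(\sigma)$ in postorder. If $i\in[n-1]\setminus D$, then $\tau_i$ is a child of $\tau_{i+1}$ in $T(\sigma)$, so $\tau_i<\tau_{i+1}$. Now send $\tau$ through the stack, and let $p_i$ be the number of consecutive pops that directly follow the $i^{\text{th}}$ push. Then $p_1+\cdots+p_n=n$, and $p_i\geq1$ for each of the $n-k$ indices $i\in[n]\setminus D$. There are $\binom{n+k-1}{k}$ such sequences of nonnegative integers. The sequence determines $\tau$, because we can run the pushes and pops backward from the output $12\cdots n$. Finally,
\[\binom{n+k-1}{k}5^{-k}\leq\sum_{j\geq0}\binom{n+j-1}{j}5^{-j}=\left(\frac54\right)^n.\qedhere\]
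\end{proof}

\section{Marked Trees}

Throughout this section, $x,y,z$ are positive real numbers with $(x+y)z<1$. The following definition retains only the property in Lemma \ref{LemTypes}(b).

\begin{definition}
A \emph{marked tree} is a nonempty unlabeled binary tree with a type assigned to each node, subject to one rule: if the type of a node has $c$ elements, then the left subtree of that node contains at least $c$ nodes of type $\emptyset$. The \emph{weight} of a marked tree is $x^iy^jz^n5^k$, where $n$ is the number of nodes, $k$ is the number of nodes with two children, and $i$ and $j$ are the numbers of nodes whose types contain $\ell$ and $r$, respectively.
\end{definition}

Note that the type of a node need not describe its children in the marked tree itself. Put
\[a=\frac{z}{1-(x+y)z}\qquad\text{and}\qquad\Phi(u)=z\Big[1+u+\big((1+x)(1+y)u-xya\big)(1+5u)\Big].\]

\begin{lemma}\label{LemWeight}
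If $g\geq a$ and $\Phi(g)\leq g$, then the total weight of all marked trees is at most $g$.
\end{lemma}

\begin{proof}
Call a marked tree \emph{thin} if it is a path of left edges in which the bottom node has type $\emptyset$ and every other node has type $\{\ell\}$ or $\{r\}$. The thin trees have total weight $\sum_{n\geq1}(x+y)^{n-1}z^n=a$. Let $G_h$ be the total weight of the marked trees that are thin or have at most $h$ nodes. Thus, $G_h\geq G_0=a$. It suffices to prove by induction that $G_h\leq g$ for all $h$, the case $h=0$ being a hypothesis.

In a tree counted by $G_{h+1}$, each subtree of the root is either empty or counted by $G_h$. If the left subtree is empty, then the root has type $\emptyset$, so these trees contribute at most $z(1+G_h)$.

Now suppose the left subtree is nonempty. The four possible types of the root contribute $1+x+y+xy$ in all. However, a thin tree has only one node of type $\emptyset$, so the root cannot have type $\{\ell,r\}$ when the left subtree is thin. The root and the left subtree together therefore contribute at most $z\big((1+x)(1+y)G_h-xya\big)$. The right subtree contributes a factor of at most $1+5G_h$, where the $5$ accounts for the root having two children.

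Adding the two cases gives $G_{h+1}\leq\Phi(G_h)$. Since $\Phi$ is increasing on $[a,\infty)$, the inequality $G_h\leq g$ implies $G_{h+1}\leq\Phi(g)\leq g$.
\end{proof}

\begin{corollary}\label{CorMain}
If $g\geq a$ and $\Phi(g)\leq g$, then for every $n\geq1$,
\[\sum_{\pi\in\mathcal W_3(n)}x^{\asc(\pi)}y^{\des(\pi)}\leq g\left(\frac{5}{4z}\right)^n.\]
\end{corollary}

\begin{proof}
Given $\pi\in\mathcal W_3(n)$, replace each label of $T(s(\pi))$ by the type of that entry in $\pi$. By Lemma \ref{LemTypes}(b), the result is a marked tree $M$. Its weight is $x^{\asc(\pi)}y^{\des(\pi)}z^n5^k$, where $k$ is the number of nodes of $M$ with two children. By Lemma \ref{LemTypes}(a), we can recover $\pi$ from $M$ and $s(\pi)$. Since $s(\pi)$ belongs to $\mathcal W_2(n)$ and has the same shape as $M$, Lemma \ref{LemShape} shows that at most $(5/4)^n5^k$ permutations $\pi$ give rise to $M$. Their contribution to the sum is thus at most $(5/(4z))^n$ times the weight of $M$. Now sum over $M$ and apply Lemma \ref{LemWeight}.
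\end{proof}

\section{Bounds for $3$-Stack \& $4$-Stack Sortable Permutations}

It remains only to choose the parameters.

\begin{theorem}\label{Thm3}
For all $n\geq1$, we have $W_3(n)\leq\frac{3}{10}\left(\frac{25}{2}\right)^n$. Consequently,
\[\lim_{n\to\infty}\sqrt[n]{W_3(n)}\leq\frac{25}{2}<12.53296.\]
\end{theorem}

\begin{proof}
Take $x=y=3$, $z=1/30$, and $g=1/10$. Then $a=1/24<g$, and
\[\frac{\Phi(g)}{g}=\frac1{30}\left[11+15\left(\frac85-\frac38\right)\right]=\frac{47}{48}<1.\]
Since $\asc(\pi)+\des(\pi)=n-1$, Corollary \ref{CorMain} gives $3^{n-1}W_3(n)\leq\frac1{10}\left(\frac{75}{2}\right)^n$.
\end{proof}

\begin{theorem}\label{Thm4}
For all $n\geq1$, we have $W_4(n)\leq\frac16\left(\frac{65}{3}\right)^n$. Consequently,
\[\lim_{n\to\infty}\sqrt[n]{W_4(n)}\leq\frac{65}{3}<21.97225.\]
\end{theorem}

\begin{proof}
Take $x=16$, $y=1$, $z=1/52$, and $g=1/18$. Then $a=1/35<g$, and
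\[\frac{\Phi(g)}{g}=\frac1{52}\left[19+23\left(\frac{17}{9}-\frac{16}{35}\right)\right]=\frac{16358}{16380}<1.\]
Since $\mathcal W_4(n)=s^{-1}(\mathcal W_3(n))$, Corollaries \ref{CorFert} and \ref{CorMain} give
\[W_4(n)=\sum_{\pi\in\mathcal W_3(n)}F(\pi)\leq3^{1-n}\sum_{\pi\in\mathcal W_3(n)}16^{\asc(\pi)}\leq3^{1-n}\cdot\frac{65^n}{18}.\qedhere\]
\end{proof}

\section{Recursive Bounds}

On the way to \eqref{EqDefant}, Defant derived two recursive inequalities from his exact fertility formula. We have no need of that formula and do not reprove it, but the inequalities follow quickly from Lemma \ref{LemTypes}. Let $W_t(n,k)$ be the number of permutations in $\mathcal W_t(n)$ with $k$ descents.

We use the cycle lemma, which goes back to \cite{DM}, in the following form. If a sequence of $N$ integers, each at least $-1$, has sum $-d<0$, then exactly $d$ of its $N$ cyclic shifts have all of their proper partial sums greater than $-d$.

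\begin{theorem}[Defant \cite{Preimages}]\label{ThmRec}
For $n\geq2$, $t\geq1$, and $m\geq0$,
\begin{align*}
W_{t+1}(n,m)&\leq\sum_{k=0}^{n-2}\frac{k+1}{n-k}\binom{n-k}{m+1}\binom{n-k}{m-k}W_t(n-1,k),\\
W_{t+1}(n)&\leq\sum_{k=0}^{n-2}\frac{2k+2}{n+1}\binom{2n-2k-1}{n}W_t(n-1,k).
\end{align*}
\end{theorem}

\begin{proof}
Fix $\sigma\in S_n$ with $k$ descents, and let $\pi\in s^{-1}(\sigma)$ have $m$ descents. List the types of $\sigma_1,\ldots,\sigma_n$ in $\pi$, and give a type with $c$ elements the value $1-c$. The partial sums of these values are the lengths of the successive lists in the proof of Lemma \ref{LemTypes}(a), so they are positive and the last one is $1$. By Lemma \ref{LemTypes}(b), the $k+1$ entries with no left child in $T(\sigma)$ have type $\emptyset$. Moving these $k+1$ letters to the front lowers no partial sum. Delete them, and append the letter $\{\ell,r\}$.

We obtain a word of length $n-k$ that determines $\pi$ and whose partial sums first reach $-(k+1)$ at the last step. Exactly $m+1$ of its letters contain $r$, and exactly $n-m$ contain $\ell$. There are $\binom{n-k}{m+1}\binom{n-k}{n-m}$ words of length $n-k$ with these two counts, and each has sum $-(k+1)$. By the cycle lemma, $\sigma$ has at most
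\[\frac{k+1}{n-k}\binom{n-k}{m+1}\binom{n-k}{n-m}\]
preimages with $m$ descents. By Fact \ref{FactRec}, it has none unless it ends in $n$, and exactly $W_t(n-1,k)$ elements of $\mathcal W_t(n)$ end in $n$ and have $k$ descents. This proves the first inequality. Summing over $m$ by Vandermonde's identity gives the second, since $\frac{k+1}{n-k}\binom{2n-2k}{n+1}=\frac{2k+2}{n+1}\binom{2n-2k-1}{n}$.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem \ref{ThmRec} uses only a weak form of Lemma \ref{LemTypes}(b): an entry with no left child in $T(s(\pi))$ is a leaf of $T(\pi)$. Theorems \ref{Thm3} and \ref{Thm4} also use the fact that two children require two leaves, which produces the term $-xya$ in $\Phi$. Without that term, our argument would give only about $14.45$ for $t=3$. This saving is what allows the crude estimate in Lemma \ref{LemShape} to replace the exact enumeration of $2$-stack sortable permutations.

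We chose the parameters for ease of verification and did not optimize them. It would be interesting to know how much more can be gained by applying Lemma \ref{LemTypes}(b) in full at every pass through the stack, particularly when $t\geq5$.

\end{document}
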